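\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\title{Worst-Case Erasures, Fusion Frames, and Ramanujan Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well a random vector can be estimated from noisy projections onto $N$ subspaces when any $k$ of them may be erased and the receiver uses the best linear filter for those that survive. We first bound the surviving lower frame bound, for every fusion frame and every $k$, in terms of a zero of a Krawtchouk polynomial. For $k=2$ this is the simplex bound in its spectral form. The bound is attained for all $k$ at once by an infinite family of equi-distance tight fusion frames, and it is asymptotically sharp at every redundancy and erasure rate as the subspace dimension grows. We then determine the minimax mean-squared error (MSE), up to a lower-order term, for frames with an arbitrary signal covariance and for tight fusion frames with a white signal. The answer is a water-filling formula. Finally, we construct explicit frames and fusion frames, from eigenvectors of Ramanujan graphs, that reach this MSE for \emph{every} erasure pattern.
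\end{abstract}

\section{Introduction}

Subspaces $\cW_1,\dots,\cW_N$ of $\RR^M$, with orthogonal projections $P_1,\dots,P_N$, form a \emph{fusion frame} \cite{CK04} if
\[
A\,I\preceq F:=\sum_{i=1}^N P_i\preceq B\,I
\]
for some $0<A\le B$. We take $A$ and $B$ to be the extreme eigenvalues of $F$, and call the fusion frame \emph{tight} when they agree. All subspaces in this paper have the same dimension $m$, so $M\le Nm$. The case $m=1$ is that of a unit-norm frame.

In a sensor network, a parallel computation or a packet network, each projection of a signal is held by one cluster, processor or packet, and any of these can fail. The designer therefore wants subspaces that give a good estimate whichever $k$ of them are lost.

For one or two erasures the answer is classical. Unit-norm tight frames are optimal for one erasure \cite{GKK01}. Equiangular tight frames \cite{HP04} and equi-isoclinic tight fusion frames \cite{Bod07} are optimal for two. Bodmann and Paulsen \cite{BP05} compare equiangular frames under further erasures. Kutyniok, Pezeshki, Calderbank and Liu \cite{KPCL} introduced the estimation model used here. They showed that equi-distance tight fusion frames, which are optimal Grassmannian packings \cite{CHS96}, are optimal for any number of erasures under two assumptions: the signal is white, and the filter is not updated after the erasures. The error then depends only on pairwise distances. They left general covariances open.

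Once the filter is updated, pairwise distances no longer suffice. For instance, the Naimark complements of Steiner equiangular tight frames \cite{FMT12} are optimal packings, yet at bounded redundancy they can cease to span after $O(\sqrt M)$ erasures. Fickus and Mixon \cite{FM12} began the study of frames that stay well conditioned under a constant fraction of adversarial erasures, and Wang \cite{Wang18} sharpened their results for Gaussian frames. These works do not identify the optimum. For \emph{random} erasures, Haikin, Zamir and Gavish \cite{HZG17} observed that typical subsets of many structured frames follow Wachter's MANOVA law \cite{Wachter80}, and proposed that law as the benchmark for frame design. Limit theorems of this kind were proved in \cite{MMP21,Kunisky23}. They give no information about the worst subset.

In this paper we treat the worst subset, for any $k$ and with the updated filter. Let $A_k$ be the least lower frame bound that can remain after $k$ erasures. We prove a finite upper bound on $A_k/B$ for every fusion frame (Theorem~\ref{thm:kraw}). If $k/N\to\alpha$ and $M/(Nm)\to\rho$ with $\alpha+\rho<1$, it becomes
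\begin{equation}\label{eq:limit}
\limsup \frac{A_k}{B}\le\Big(\sqrt{(1-\alpha)(1-\rho)}-\sqrt{\alpha\rho}\,\Big)^2 .
\end{equation}
Subspaces of large constant dimension come arbitrarily close to this value (Theorem~\ref{thm:random}). Thus \eqref{eq:limit} is the exact trade-off between redundancy, erasures and stability for fusion frames.

We also determine the minimax MSE. We give a water-filling quantity $\cD$ that bounds the worst-case MSE from below for every unit-norm frame and every covariance (Theorem~\ref{thm:frames}), and for every tight fusion frame when the signal is white (Theorem~\ref{thm:tight}). In both settings we give deterministic constructions whose MSE is at most $\cD$ plus a lower-order term, for every erasure pattern (Theorems~\ref{thm:explicit} and~\ref{thm:explicittight}). In particular, we obtain explicit unit-norm tight frames in which all subsets of a given proportional size, and not only the typical ones, follow the MANOVA law.

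Several of our tools come from elsewhere. For $m=1$, a bound equivalent to Theorem~\ref{thm:kraw} can be obtained from interlacing families \cite{MSS22}. That method needs rank one, and we replace it by a comparison on a Hamming ball, in the spirit of the linear programming bound for codes \cite{MRRW77,NS09}. The determinant-weighted average in Section~\ref{sec:frames} is volume sampling \cite{AB13,DW18}. The leave-one-out identities in Section~\ref{sec:tight} are those of Tse and Hanly \cite{TH99}. Section~\ref{sec:graphs} uses McKay's walk counting \cite{McKay81} to prove a deterministic form of Voiculescu's asymptotic freeness \cite{Voi91}. It is related to quantum ergodicity on regular graphs \cite{AL15}.

Section~\ref{sec:lmmse} sets up the estimation problem and defines $\cD$. Section~\ref{sec:bounds} proves the bounds on robustness. Section~\ref{sec:graphs} shows that graphs of large girth cannot distinguish between erasure patterns of equal size. Section~\ref{sec:constructions} gives the matching constructions, and Section~\ref{sec:conclusions} states what remains open.

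\section{LMMSE Estimation from the Surviving Measurements}\label{sec:lmmse}

Let $\mathbf x\in\RR^M$ have mean zero and covariance $R\succ0$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_M$. We observe $\mathbf z_i=P_i\mathbf x+\mathbf n_i$. The noise vectors have covariance $\sigma^2I$ and are uncorrelated with each other and with $\mathbf x$. Put $s=\lambda_1/\sigma^2$.

Fix $1\le k\le N-1$, and let $n=N-k$ be the number of survivors. For $S\subseteq\{1,\dots,N\}$ write $F_S=\sum_{i\in S}P_i$. The linear minimum MSE (LMMSE) estimate of $\mathbf x$ from $(\mathbf z_i)_{i\in S}$ has error covariance $(R^{-1}+\sigma^{-2}F_S)^{-1}$; see \cite[Sec.~2]{KPCL}. We study
\[
\MSE(S)=\tr\big[(R^{-1}+\sigma^{-2}F_S)^{-1}\big]
\qquad\text{and}\qquad
A_k=\min_{|S|=n}\lambda_{\min}(F_S).
\]
The first measures the total error. The second controls the worst direction, since the error covariance is at most $(\sigma^2/A_k)I$. For vectors $\varphi_i$ of arbitrary length we use the same formulas with $\varphi_i\varphi_i^T$ in place of $P_i$.

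Two facts will be used in Section~\ref{sec:constructions}.
\begin{itemize}
\item[(a)] Replacing $F_S$ by a matrix $\succeq F_S/(1+\eta)$ multiplies the MSE by at most $1+\eta$.
\item[(b)] Replacing $F_S$ by a positive semidefinite matrix that differs from it in rank at most $r$ changes the MSE by at most $r\lambda_1$.
\end{itemize}
Fact (a) follows from the monotonicity of the matrix inverse. For (b), the two error covariances lie between $0$ and $R$ and differ in rank at most $r$.

We now define the benchmark. For $0\prec G\preceq R$ put
\[
L(G)=\frac1m\tr[I-R^{-1}G],\qquad \tau(L)=\frac{n+1-L}{N+1-L}.
\]
Note that $0\le L(G)\le N$. Call $G$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
\sigma^2\,\tr[G^{-1}-R^{-1}]\le Nm\,\tau(L(G)),
\end{equation}
and set
\[
\cD=\min\{\tr G: G\text{ is feasible}\}.
\]
The function $\tau$ is concave and decreasing, so this is a convex program, and its feasible set is compact. Deleting the off-diagonal entries of $G$ in an eigenbasis of $R$ preserves $\tr G$, $L(G)$ and the relation $0\prec G\preceq R$, and does not increase $\tr G^{-1}$. Hence there is a diagonal minimizer $G_*=\operatorname{diag}(g_\ell)$.

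Matrices slightly smaller than $R$ are strictly feasible, so the Karush--Kuhn--Tucker conditions apply. They give numbers $\nu>0$ and $\xi\ge0$ with
\begin{equation}\label{eq:water}
\frac1{g_\ell}=\max\left\{\frac1{\lambda_\ell},\ \sqrt{\frac{(1-\xi/\lambda_\ell)_+}{\nu}}\right\},
\end{equation}
and with equality in \eqref{eq:feasible}. Put $L_*=L(G_*)$ and $\tau_*=\tau(L_*)$. Then $\tau_*>0$, for otherwise equality in \eqref{eq:feasible} would force $G_*=R$, whereas $\tau(0)>0$. Define
\begin{equation}\label{eq:Fstar}
F_*=\operatorname{diag}(f_\ell),\qquad
f_\ell=\frac{\sigma^2}{\tau_*}\Big(\frac1{g_\ell}-\frac1{\lambda_\ell}\Big).
\end{equation}
By \eqref{eq:water} we have $f_1\ge\dots\ge f_M\ge0$, and by equality in \eqref{eq:feasible} we have $\sum_\ell f_\ell=Nm$. The matrix $F_*$ will be the frame operator that we aim for. In general it is not a multiple of $I$.

\begin{remark}
If $R=\sigma_x^2I$, then $F_*=(Nm/M)I$ and $\cD=M\sigma_x^2r$, where $r\in(0,1)$ is the unique solution of
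\begin{equation}\label{eq:white}
\frac{1-r}{r}=\frac{Nm\,\sigma_x^2}{M\sigma^2}\;\tau\Big(\frac Mm(1-r)\Big).
\end{equation}
\end{remark}

\section{Robustness to Any Number of Erasures}\label{sec:bounds}

We prove three bounds: one for $A_k$, one for the MSE of frames, and one for the MSE of tight fusion frames. None of the three is asymptotic. Throughout, $d=M/m$, which need not be an integer.

\subsection{The Surviving Frame Bound}

Consider any fusion frame, and put
\[
u_k=1-A_k/B,\qquad T_i=F^{-1/2}P_iF^{-1/2},\qquad T_E=\sum_{i\in E}T_i .
\]
The $T_i$ are positive semidefinite, have rank $m$, and sum to $I$. If $|E|\le k$ and $S$ is the complement of $E$, then $F_S\succeq A_kI\succeq(A_k/B)F$. Hence $T_E\preceq u_kI$. Averaging over the sets of size $k$ gives $u_k\ge k/N$.

Fix $u$ with $u_k<u\le1$. For $|E|\le k$, the matrix
\[
Y_E=uI-T_E=u\sum_{i\notin E}T_i-(1-u)\sum_{i\in E}T_i
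\]
is positive definite, and we set $h(E)=(\det Y_E)^{1/m}>0$.

Now let $|E|<k$ and $\gamma_i=\frac1m\tr[Y_E^{-1}T_i]$. Multiplying the last display by $Y_E^{-1}$ and taking traces gives
\begin{equation}\label{eq:euler}
d=u\sum_{i\notin E}\gamma_i-(1-u)\sum_{i\in E}\gamma_i .
\end{equation}
The matrix $Y_E^{-1/2}T_iY_E^{-1/2}$ has $m$ nonzero eigenvalues, and their mean is $\gamma_i$. The arithmetic--geometric mean inequality therefore gives
\[
\frac{h(E\cup\{i\})}{h(E)}\le1-\gamma_i\quad(i\notin E),
\qquad
\frac{h(E\setminus\{i\})}{h(E)}\le1+\gamma_i\quad(i\in E).
\]
Substituting these into \eqref{eq:euler}, we get
\[
d\,h(E)\le u\sum_{i\notin E}\big(h(E)-h(E\cup\{i\})\big)+(1-u)\sum_{i\in E}\big(h(E)-h(E\setminus\{i\})\big).
\]
Let $h_j$ be the average of $h(E)$ over $|E|=j$. Averaging the inequality and dividing by $h_j$, we obtain, for $0\le j<k$,
\begin{equation}\label{eq:super}
d\le u(N-j)\Big(1-\frac{h_{j+1}}{h_j}\Big)+(1-u)\,j\Big(1-\frac{h_{j-1}}{h_j}\Big).
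\end{equation}
The last term is absent when $j=0$.

The Krawtchouk polynomials, evaluated at $d$ and with parameter $u$, are
\[
\cK_j(u)=\sum_{r=0}^j\Big(-\frac1u\Big)^r\binom jr\binom dr\Big/\binom Nr .
\]
They satisfy $\cK_0=1$ and the three-term recurrence \cite[Sec.~9.11]{KLS10}
\[
d\,\cK_j=u(N-j)(\cK_j-\cK_{j+1})+(1-u)\,j\,(\cK_j-\cK_{j-1}),
\]
which is \eqref{eq:super} with equality.

We claim that $\cK_{j+1}/\cK_j\ge h_{j+1}/h_j$ for $0\le j<k$. For $j=0$ this follows by comparing the recurrence with \eqref{eq:super}. If it holds at all earlier indices, then $\cK_{j-1},\cK_j>0$ and $\cK_{j-1}/\cK_j\le h_{j-1}/h_j$, so the same comparison gives it at $j$. In particular $\cK_k(u)>0$. This proves our first theorem.

\begin{theorem}\label{thm:kraw}
For every fusion frame of $N$ subspaces of dimension $m$ in $\RR^M$ and every $1\le k<N$, we have $\cK_k(u)>0$ whenever $1-A_k/B<u\le1$. In particular,
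\[
A_k/B\le1-u_0
\]
for every zero $u_0\in(0,1]$ of $\cK_k$.
\end{theorem}

For $k=2$ the larger zero is
\[
u_0=\frac dN\left(1+\sqrt{\frac{N-d}{d(N-1)}}\,\right).
\]
The square root is the cosine of the smallest principal angle allowed by the simplex bound. So the theorem contains the two-erasure bounds of \cite{HP04,Bod07} and continues them to all $k$.

To find the limiting form, let $k/N\to\alpha\in(0,1)$ and $d/N\to\rho\in(0,1)$, with $m$ arbitrary. Pass to a subsequence along which $u_k\to u_\infty$. Suppose that $u_\infty<1$, and fix $u\in(u_\infty,1)$.

Sum \eqref{eq:super} over $k-w\le j<k$, where $w=\lfloor\sqrt N\rfloor$. For $k-w\le j\le k-2$, pair the two terms that involve $h_{j+1}/h_j$ and use
\[
u(N-j)\frac{h_{j+1}}{h_j}+(1-u)(j+1)\frac{h_j}{h_{j+1}}\ge2\sqrt{u(1-u)(N-j)(j+1)} .
\]
The two unpaired ratio terms have negative sign and may be dropped. Dividing by $wN$ and letting $N\to\infty$ gives
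\[
\rho\le\Big(\sqrt{u(1-\alpha)}-\sqrt{(1-u)\alpha}\,\Big)^2 .
\]
Write $\theta(t)=\arcsin\sqrt t$. Since $u>\alpha$, this says that $\theta(u)\ge\theta(\alpha)+\theta(\rho)$. In particular $\alpha+\rho<1$. Letting $u$ decrease to $u_\infty$ gives $1-u_\infty\le\cos^2(\theta(\alpha)+\theta(\rho))$.

\begin{corollary}\label{cor:limit}
Let $k/N\to\alpha\in(0,1)$ and $M/(Nm)\to\rho\in(0,1)$, with no restriction on $m$. If $\alpha+\rho<1$, then \eqref{eq:limit} holds. Otherwise $A_k/B\to0$.
\end{corollary}

\subsection{The MSE of Frames for an Arbitrary Covariance}\label{sec:frames}

Let $m=1$ and $M\le N$, and let $\varphi_1,\dots,\varphi_N$ be arbitrary vectors in $\RR^M$. Put $K_S=\sigma^{-2}R^{1/2}F_SR^{1/2}$, and let $K$ be this matrix when nothing is erased. Give each set $S$ of size $n$ a probability proportional to $\det(I+K_S)$. Let $H$ be the resulting average of $(I+K_S)^{-1}$. Then $G=R^{1/2}HR^{1/2}$ is the average error covariance, so
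\begin{equation}\label{eq:between}
\min_{|S|=n}\MSE(S)\le\tr G\le\max_{|S|=n}\MSE(S).
\end{equation}

We compute $H$, which is the gradient at $Z=I$ of $\log\Psi(Z)$, where
\[
\Psi(Z)=\sum_{|S|=n}\det(Z+K_S).
\]
A determinant is affine in the coefficient of each rank-one summand, and a set of size $j$ lies in $\binom{N-j}{k}$ sets of size $n$. Hence
\[
\Psi(Z)=\sum_j\binom{N-j}{k}\,[t^j]\det(Z+tK),
\]
where $[t^j]$ extracts a coefficient.

Work in an eigenbasis of $K$, with eigenvalues $\kappa_1,\dots,\kappa_M$. The function $\Psi$ is invariant under conjugation by diagonal sign matrices, so $H$ is diagonal. Restricting $\Psi$ to diagonal $Z$ shows that $1-H_{\ell\ell}$ is the probability that $\ell\in J$, where $J\subseteq\{1,\dots,M\}$ is drawn with probability proportional to $\binom{N-|J|}{k}\prod_{j\in J}\kappa_j$. In particular, $L:=L(G)=\tr[I-H]$ is the mean of $|J|$.

Define
\[
\chi(y)=y^{N-M}\prod_{j=1}^M(y+\kappa_j),\qquad \chi_\ell(y)=\frac{\chi(y)}{y+\kappa_\ell}.
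\]
The preceding description gives
\[
1-H_{\ell\ell}=\frac{\kappa_\ell\,\chi_\ell^{(k)}(1)}{\chi^{(k)}(1)},
\qquad
\frac{\chi^{(k+1)}(1)}{\chi^{(k)}(1)}=n-L .
\]
Since $\chi^{(k)}=(y+\kappa_\ell)\chi_\ell^{(k)}+k\chi_\ell^{(k-1)}$, the first formula can be rewritten as
\begin{equation}\label{eq:H}
H_{\ell\ell}=\frac1{1+t_\ell\kappa_\ell},\qquad
t_\ell=\frac{\omega_\ell}{\omega_\ell+k},\qquad
\omega_\ell=\frac{\chi_\ell^{(k)}(1)}{\chi_\ell^{(k-1)}(1)}>0 .
\end{equation}

Thus $\omega_\ell$ and $n-L$ are the logarithmic derivatives at $1$ of $\chi_\ell^{(k-1)}$ and $\chi^{(k)}$, respectively. Both polynomials have degree $n$, and the zeros of each weakly interlace those of $\chi^{(k-1)}$. For $\chi^{(k)}$ this is Rolle's theorem. For $\chi_\ell^{(k-1)}$ it is V.~Markov's lemma that differentiation preserves interlacing of real zeros (see \cite[Sec.~6.3]{RS02}), applied to $\chi_\ell$ and $\chi$.

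Let $-r_0\ge\dots\ge-r_n$ be the zeros of $\chi^{(k-1)}$, so that $r_0\ge0$. Both logarithmic derivatives lie between $\sum_{j=1}^n(1+r_j)^{-1}$ and $\sum_{j=0}^{n-1}(1+r_j)^{-1}$. Therefore
\begin{equation}\label{eq:omega}
|\omega_\ell-(n-L)|\le1\qquad\text{for all }\ell .
\end{equation}

The upper bound in \eqref{eq:omega} gives $t_\ell\le\tau(L)$. Hence $0\preceq H^{-1}-I\preceq\tau(L)K$, which means that
\[
0\preceq\sigma^2(G^{-1}-R^{-1})\preceq\tau(L)F .
\]
For unit vectors $\tr F=N$, so $G$ is feasible. With \eqref{eq:between}, this yields the following.

\begin{theorem}\label{thm:frames}
For every covariance $R$ and all unit vectors $\varphi_1,\dots,\varphi_N\in\RR^M$ with $M\le N$,
\[
\max_{|S|=n}\MSE(S)\ge\cD .
\]
\end{theorem}

The lower bound in \eqref{eq:omega} gives a partial converse. Suppose that $F=F_*$, with no condition on the lengths of the vectors. Then $R$ and $K$ are both diagonal, and
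\[
\kappa_\ell=\lambda_\ell f_\ell/\sigma^2,\qquad \sum_\ell\kappa_\ell\le sN,\qquad g_\ell=\frac{\lambda_\ell}{1+\tau_*\kappa_\ell}.
\]
If $L>L_*$, then $t_\ell\le\tau(L)\le\tau_*$ for all $\ell$, and \eqref{eq:H} gives the contradiction $L\le L_*$. So $L\le L_*$, and $\omega_\ell\ge n-1-L_*$ by \eqref{eq:omega}. It follows that
\[
t_\ell\ge\tau_*-\frac{2}{N+1-L_*}.
\]
By concavity, $L_*\le\sum_\ell\kappa_\ell/(1+\kappa_\ell)\le Ns/(1+s)$. Hence $\tau_*-t_\ell\le2(1+s)/N$, and
\[
\tr G-\cD\le\sum_\ell\lambda_\ell\kappa_\ell(\tau_*-t_\ell)_+\le2s(1+s)\lambda_1 .
\]

\begin{proposition}\label{prop:best}
If $m=1$ and $\sum_i\varphi_i\varphi_i^T=F_*$, then
\[
\min_{|S|=n}\MSE(S)\le\cD+2s(1+s)\lambda_1 .
\]
\end{proposition}

So the bound in Theorem~\ref{thm:frames} is nearly attained by any unit-norm frame with frame operator $F_*$ whose erasure patterns all have nearly the same MSE.

\subsection{The MSE of Tight Fusion Frames}\label{sec:tight}

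Now let $m$ be arbitrary, $F=(N/d)I$ and $R=\sigma_x^2I$, so that $s=\sigma_x^2/\sigma^2$. Put $C_S=(I+sF_S)^{-1}$, and let $r_j$ be the average of $\tr[C_S]/M$ over $|S|=j$. Write $r=r_n$ and $L=d(1-r)$. Clearly $r_{n+1}\le r$.

Write $P_i=U_iU_i^T$, where $U_i$ has orthonormal columns. Choose $S$ of size $n$ and $i\notin S$ uniformly at random, and put $\Gamma=sU_i^TC_SU_i$. The matrix inversion lemma gives
\[
sU_i^TC_{S\cup\{i\}}U_i=\Gamma(I+\Gamma)^{-1}.
\]
For any set $S$,
\[
\sum_{j\in S}s\tr[C_SP_j]=M-\tr C_S,\qquad
\sum_{j=1}^Ns\tr[C_SP_j]=\frac{sN}{d}\tr C_S .
\]
Hence the mean eigenvalue of $\Gamma$, averaged over $(S,i)$, is $\bar\gamma=(sNr-L)/k$. The corresponding mean for $\Gamma(I+\Gamma)^{-1}$ is
\[
\frac{d(1-r_{n+1})}{n+1}\ge\frac{L}{n+1}.
\]
The function $\gamma/(1+\gamma)$ is concave, so $L/(n+1)\le\bar\gamma/(1+\bar\gamma)$. Thus $L<n+1$ and $\bar\gamma\ge L/(n+1-L)$. This rearranges to $L\le sNr\,\tau(L)$, which is \eqref{eq:feasible} for $G=\sigma_x^2rI$. We conclude the following.

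\begin{theorem}\label{thm:tight}
For a white signal and any tight fusion frame, the average of $\MSE(S)$ over $|S|=n$ is at least $\cD$. In particular, so is the maximum.
\end{theorem}

\section{Connections between Erasures and Graphs of Large Girth}\label{sec:graphs}

We now look for frames whose erasure patterns all behave alike. Call a sequence of graphs, on $N\to\infty$ vertices, \emph{admissible} if each graph consists of a $\Delta$-regular part on $(1-o(1))N$ vertices together with isolated vertices, and
\begin{itemize}
\item the degree $\Delta$ and the girth tend to infinity;
\item every eigenvalue of the regular part, except for one eigenvalue $\Delta$, has modulus at most $2\sqrt\Delta$.
\end{itemize}
Explicit examples come from the following theorem.

\begin{theorem}[Lubotzky--Phillips--Sarnak \cite{LPS88}]\label{thm:lps}
Let $p\equiv1\pmod4$ and $q\equiv1\pmod{4p}$ be primes. There is an explicit $(p+1)$-regular Cayley graph on $q(q^2-1)/2$ vertices with girth at least $2\log_pq$, all of whose eigenvalues, apart from one eigenvalue $p+1$, have modulus at most $2\sqrt p$.
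\end{theorem}

Given $N$, take the largest $p\le\log\log N$ for which one of these graphs has between $(1-1/p)N$ and $N$ vertices, and add isolated vertices to reach $N$. By the prime number theorem for arithmetic progressions, each fixed $p$ qualifies once $N$ is large. So $p\to\infty$, and we obtain an admissible sequence that is defined for all large $N$ and computable in polynomial time.

Fix an admissible sequence. Let $X$ be the adjacency matrix divided by $\sqrt\Delta$. Let $v_1,\dots,v_N$ be any orthonormal eigenbasis of $X$, listed by decreasing eigenvalue. Let $Q_S$ be the diagonal projection onto the vertices in $S$.

\subsection{Closed Walks}

Consider a word
\[
W=XQ_S^{e_1}XQ_S^{e_2}\cdots XQ_S^{e_r},\qquad e_j\in\{0,1\}.
\]
Its trace is $\Delta^{-r/2}$ times the number of closed walks of length $r$ that are in $S$ at the times $j$ with $e_j=1$.

Once the girth exceeds $r$, every such walk traces out a tree and uses each of its edges an even number of times. There are no such walks if $r$ is odd, so let $r$ be even. The walks that use fewer than $r/2$ edges number $O(N\Delta^{r/2-1})$ and are negligible.

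Every other walk is the contour of an embedded rooted plane tree with $r/2$ edges. The number of such trees depends only on $r$. In each tree, mark the vertices that the contour visits at a time $j$ with $e_j=1$. We must count the embeddings that send all marked vertices into $S$.

We may count all homomorphisms instead. Indeed, by the girth condition, a homomorphism that is not injective sends two adjacent edges to the same edge, and there are only $O(N\Delta^{r/2-1})$ of these.

Let $\mathcal A$ be the adjacency matrix of the regular part, which has $N'$ vertices. For functions $a,b$ from these vertices to $[0,1]$, with means $\bar a$ and $\bar b$, the eigenvalue bound gives
\[
\frac1{N'\Delta}\langle a,\mathcal Ab\rangle=\bar a\,\bar b+O(\Delta^{-1/2}).
\]
Take $b$ to be the constraint at a leaf, and $a$ to be the normalized count for the rest of the tree as a function of the image of that leaf's neighbor. Removing the leaves one at a time shows that the number of homomorphisms is
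\[
N\Delta^{r/2}\big((|S|/N)^{c}+o(1)\big),
\]
where $c$ is the number of marked vertices. Summing over the trees, we obtain the following lemma.

\begin{lemma}\label{lem:walks}
For every fixed word $W$ in $X$ and $Q_S$ there is a polynomial $\varpi$ such that
\[
\frac1N\tr W=\varpi(|S|/N)+o(1)
\]
uniformly over all vertex sets $S$.
\end{lemma}

When all $e_j=0$, the count is a Catalan number. So the eigenvalue distribution of $X$ converges to the semicircle law on $[-2,2]$.

\subsection{Spectral Filters}

A \emph{filter bounded by} $T$ is a matrix
\[
Y=\sum_{\ell=1}^Na_\ell v_\ell v_\ell^T,\qquad T\ge a_1\ge\dots\ge a_N\ge0 .
\]
We extend Lemma~\ref{lem:walks} to filters by approximating them with polynomials.

Let $\widetilde X$ be $X$ with its top eigenvalue $\sqrt\Delta$ replaced by $2$. Its eigenvalues $\mu_1\ge\dots\ge\mu_N$ lie in $[-2,2]$. The replacement has rank one, so it changes the trace of a word with $r$ factors $X$ by $O(\Delta^{r/2})$. This is $o(N)$, because the girth tends to infinity. So Lemma~\ref{lem:walks} also holds for $\widetilde X$.

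Let $\Phi(\mu)$ be the semicircle measure of $[\mu,2]$. Since $\Phi$ is continuous, $\Phi(\mu_\ell)=\ell/N+o(1)$ uniformly in $\ell$.

Take any sequence of filters bounded by $T$. Regard $(a_\ell)$ as a step function on $(0,1]$, equal to $a_\ell$ on $((\ell-1)/N,\ell/N]$. By Helly's selection theorem, these monotone functions converge in $L^2$ along a subsequence.

Given $0<\eta<1$, choose a continuous function $\tilde a:[0,1]\to[0,T]$ within $\eta$ of the limit in $L^2$. Then choose a polynomial $q$ within $\eta$ of $\tilde a\circ\Phi$ on $[-2,2]$. Along the subsequence,
\[
\Big(\frac1N\tr\big[(Y-q(\widetilde X))^2\big]\Big)^{1/2}\le2\eta+o(1),
\qquad \|q(\widetilde X)\|\le T+1 .
\]
Replacing each filter in a fixed word by its polynomial therefore changes the normalized trace by $O(\eta)+o(1)$, uniformly in $S$. By Lemma~\ref{lem:walks}, the new normalized trace depends on $S$ only through $|S|$, up to $o(1)$. The number $\eta$ is arbitrary, and the argument applies to every subsequence of every sequence of filters. This proves the following.

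\begin{proposition}\label{prop:uniform}
Fix $T$ and a word $W$ in finitely many filters and one projection $Q$. Then
\[
\tr W(Q_S)-\tr W(Q_{S'})=o(N),
\]
uniformly over all filters bounded by $T$ and all sets with $|S|=|S'|$.
\end{proposition}

We need two consequences. First, $(1+y)^{-1}$ is a uniform limit of polynomials on bounded subsets of $[0,\infty)$, so the proposition applies to $Y(I+CQC)^{-1}$ for filters $Y$ and $C$. Second, applying it to $YQ$ and averaging over $S'$ gives
\[
\sum_{i\in S}Y_{ii}=\frac{|S|}{N}\tr Y+o(N).
\]
Here we may take $S$ to be the set of indices with $Y_{ii}>\frac1N\tr Y+\eta$, which forces $\eta|S|=o(N)$.

\begin{corollary}\label{cor:uniform}
Uniformly over filters $Y$ and $C$ bounded by a fixed $T$, the following hold.
\begin{itemize}
\item[\rm(i)] The quantity $\tr[Y(I+CQ_SC)^{-1}]$ varies by $o(N)$ over the sets $S$ of any given size.
\item[\rm(ii)] For each fixed $\eta>0$, all but $o(N)$ diagonal entries of $Y$ are at most $\frac1N\tr Y+\eta$.
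\end{itemize}
\end{corollary}

\section{Construction of Optimally Robust Fusion Frames}\label{sec:constructions}

\subsection{Frames for an Arbitrary Covariance}

Let $m=1$. Fix $\varepsilon>0$ and an upper bound $s_0$ for $s$. Put $T=4/\varepsilon$ and $f'_\ell=\min\{f_\ell,T\}$, with $f_\ell$ as in \eqref{eq:Fstar}. Use the admissible graph on $N$ vertices described after Theorem~\ref{thm:lps}. In the eigenbasis of $R$, define
\begin{equation}\label{eq:construction}
\psi_i=\Big(\sqrt{f'_\ell}\;v_\ell(i)\Big)_{\ell=1}^M,\qquad
\varphi_i=\frac{\psi_i}{\|\psi_i\|}.
\end{equation}
If $\psi_i=0$, let $\varphi_i$ be any unit vector. The construction needs only a convex program and an eigendecomposition, so it can be carried out to any prescribed accuracy in polynomial time.

Let $\MSE_\psi$ denote the MSE of the vectors $\psi_i$. Then
\[
\MSE_\psi(S)=\lambda_1\tr[Y(I+CQ_SC)^{-1}],
\]
where
\[
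Y=\sum_{\ell\le M}\frac{\lambda_\ell}{\lambda_1}v_\ell v_\ell^T,\qquad
C=\sum_{\ell\le M}\frac{\sqrt{\lambda_\ell f'_\ell}}{\sigma}\,v_\ell v_\ell^T .
\]
Both $\lambda_\ell$ and $f'_\ell$ are nonincreasing, so $Y$ and $C$ are filters, with a bound depending only on $\varepsilon$ and $s_0$. By Corollary~\ref{cor:uniform}(i), $\MSE_\psi(S)$ varies by $o(N)\lambda_1$ over $|S|=n$.

The vectors defined with $f_\ell$ in place of $f'_\ell$ have frame operator $F_*$, so Proposition~\ref{prop:best} applies to them. They differ from the $\psi_i$ in at most $N/T$ coordinates, because $\sum_\ell f_\ell=N$. Each $F_S$ therefore changes in rank at most $2N/T$. By fact (b), every $S$ of size $n$ satisfies
\[
\MSE_\psi(S)\le\cD+\big(\varepsilon N/2+o(N)\big)\lambda_1 .
\]

It remains to normalize. The numbers $\|\psi_i\|^2$ are the diagonal entries of the filter $\sum_{\ell\le M}f'_\ell v_\ell v_\ell^T$, whose trace is at most $N$. By Corollary~\ref{cor:uniform}(ii), for fixed $\eta>0$ all but $o(N)$ of them are at most $1+\eta$. Discard the exceptional vectors using fact (b), and compare the remaining ones with the $\varphi_i$ using fact (a). This gives
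\[
\MSE(S)\le(1+\eta)\big(\MSE_\psi(S)+o(N)\lambda_1\big).
\]
Since $\cD\le N\lambda_1$, a small enough $\eta$ completes the proof of the next theorem.

\begin{theorem}\label{thm:explicit}
For all $\varepsilon>0$ and $s_0>0$ there is an $N_0$ with the following property. Let $N\ge N_0$, $M\le N$ and $1\le k<N$, and let $R$ be any covariance with $\lambda_1/\sigma^2\le s_0$. Then the unit vectors \eqref{eq:construction} satisfy
\[
\MSE(S)\le\cD+\varepsilon N\lambda_1\qquad\text{for every }S\text{ with }|S|=N-k .
\]
Consequently,
\[
\cD\le\inf_{\text{unit-norm frames}}\ \max_{|S|=N-k}\MSE(S)\le\cD+\varepsilon N\lambda_1 .
\]
\end{theorem}

If the vectors \eqref{eq:construction} do not span, as can happen when some $f_\ell=0$, an arbitrarily small perturbation makes them a frame.

\subsection{Tight Fusion Frames}

For a white signal we can achieve exact tightness. Take an admissible sequence of the Cayley graphs in Theorem~\ref{thm:lps}, with no isolated vertices. The semicircle law has no atoms, so every eigenvalue has multiplicity $o(N)$. Given $\rho\in(0,1)$, we can therefore choose an integer $d=(\rho+o(1))N$ such that $v_1,\dots,v_d$ span a sum of complete eigenspaces. Put
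\begin{equation}\label{eq:tightconstruction}
\varphi_i=\sqrt{N/d}\;\big(v_1(i),\dots,v_d(i)\big),\qquad
\cW_i=\operatorname{span}(\varphi_i)\otimes\RR^m\subset\RR^{dm}.
\end{equation}
The projection onto the span of $v_1,\dots,v_d$ commutes with the automorphisms of the graph, which act transitively. Its diagonal is therefore constant, and $\|\varphi_i\|=1$. The $\varphi_i$ have frame operator $(N/d)I$, so the $\cW_i$ form a tight fusion frame.

For $m=1$ the frame operator is $F_*$. Theorem~\ref{thm:frames}, Proposition~\ref{prop:best} and Corollary~\ref{cor:uniform}(i) then show that $\MSE(S)=\cD+o(N)\sigma_x^2$ for every $S$ of size $n$. Passing to general $m$ multiplies both $\MSE(S)$ and, by \eqref{eq:white}, $\cD$ by $m$. Combining this with Theorem~\ref{thm:tight} gives the following.

\begin{theorem}\label{thm:explicittight}
Fix $\rho\in(0,1)$, and let $R=\sigma_x^2I$ with $\sigma_x^2/\sigma^2$ bounded. The tight fusion frames \eqref{eq:tightconstruction} satisfy
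\[
\MSE(S)=\cD+o(M)\sigma_x^2
\]
uniformly in $m$, in $k$, and in the set $S$ of $N-k$ survivors. Hence, for all $k$ at once, they minimize the worst-case MSE among tight fusion frames with the same parameters, up to $o(M)\sigma_x^2$.
\end{theorem}

\begin{remark}
The construction \eqref{eq:tightconstruction} depends neither on $k$ nor on the noise level. When $n/N$ has a limit in $(0,1)$, equation \eqref{eq:white} becomes the equation for the Stieltjes transform of Wachter's law \cite{Wachter80}. Thus the spectral distribution of $F_S$ converges to the MANOVA law along every sequence of sets $S$ of that size.
\end{remark}

\subsection{Fusion Frames with Optimal Surviving Frame Bounds}

We first show that Theorem~\ref{thm:kraw} can hold with equality for all $k$ simultaneously.

\begin{example}\label{exa:rh}
Let $N\ge3$ and $M=2m=2^{N-2}$. Put
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
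\]
The matrices $Z^{\otimes(j-1)}\otimes J\otimes I_2^{\otimes(N-2-j)}$ for $1\le j\le N-2$, together with $Z^{\otimes(N-2)}$, are $N-1$ anticommuting, traceless, symmetric orthogonal matrices. They define a linear map $\Gamma$ on $\RR^{N-1}$ with $\Gamma(w)^2=\|w\|^2I$.

Let $w_1,\dots,w_N$ be the unit vertices of a regular simplex centered at the origin, and put $P_i=\frac12(I+\Gamma(w_i))$. This is an equi-distance tight fusion frame with bound $N/2$, of the Radon--Hurwitz type studied in \cite{LS73,FGI25}. For $|E|=k$ we have
\[
\Big\|\sum_{i\in E}w_i\Big\|^2=\frac{k(N-k)}{N-1},
\]
and hence
\[
1-\frac{A_k}{B}=\frac1N\left(k+\sqrt{\frac{k(N-k)}{N-1}}\,\right).
\]
For $d=2$ this is the larger zero of
\[
\cK_k(u)=1-\frac{2k}{Nu}+\frac{k(k-1)}{N(N-1)u^2}.
\]
So for every $k$, this fusion frame maximizes $A_k/B$ among all fusion frames of $N$ half-dimensional subspaces, in any ambient dimension.
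\end{example}

For general redundancy we use a random subspace and Gordon's escape theorem \cite{Gordon88}, in the following form. Let $\Sigma$ be a closed subset of a unit sphere, and let $g$ be a standard Gaussian vector. Suppose that $\mathbb E\sup_{v\in\Sigma}\langle g,v\rangle\le(1-\eta)\sqrt r$ for a fixed $\eta>0$. Then a uniformly random subspace of codimension $r$ misses $\Sigma$ with probability tending to one as $r\to\infty$.

Let $k/N\to\alpha$ and $M/(Nm)\to\rho$, where $\alpha,\rho>0$ and $\alpha+\rho<1$. Fix $u<1$ with $\theta(u)>\theta(\alpha)+\theta(\rho)$. Split $\RR^{Nm}$ into $N$ blocks of size $m$. Let $\Sigma$ consist of the unit vectors $v$ with $\|v_E\|^2\ge u$ for some set $E$ of $k$ blocks.

Let $t$ be the maximum of $\|g_E\|-\sqrt{m|E|}$ over all $2^N$ sets of blocks. Gaussian concentration gives $\mathbb E\,t\le\sqrt{2N\ln2}$. Suppose that $v\in\Sigma$ and $\|v_E\|=\sin\beta$, where $|E|=k$ and $\theta(u)\le\beta\le\pi/2$. Then
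\[
\langle g,v\rangle\le\|g_E\|\sin\beta+\|g_{E^c}\|\cos\beta
\le\sqrt{Nm}\,\cos\big(\beta-\theta(k/N)\big)+\sqrt2\,t .
\]
It follows that
\[
\mathbb E\sup_{v\in\Sigma}\langle g,v\rangle\le\sqrt{Nm}\,\Big(\cos\big(\theta(u)-\theta(\alpha)\big)+\frac2{\sqrt m}+o(1)\Big).
\]
On the other hand, $\sqrt{Nm-M}=\sqrt{Nm}\,(\cos\theta(\rho)+o(1))$. So if $m$ is a large enough constant, a random $M$-dimensional subspace misses $\Sigma$ with probability tending to one.

Let the columns of $U$ be an orthonormal basis of this subspace, and let $U_i$ be the $i$th block of $m$ rows of $U$. Then $\sum_iU_i^TU_i=I$, and $\sum_{i\notin E}U_i^TU_i\succeq(1-u)I$ whenever $|E|=k$.

For a fixed unit vector $y$, the number $\|U^Ty\|^2$ has a beta distribution and is exponentially concentrated about $M/(Nm)$. Apply this to the coordinate vectors and to their normalized pairwise sums within each block. These are $O(N)$ vectors, so with probability tending to one, $U_iU_i^T=\rho I+o(1)$ for all $i$.

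Let $\cW_i$ be the row space of $U_i$. Then $U_i^TU_i$ lies between $(\rho-o(1))P_i$ and $(\rho+o(1))P_i$, and so $A_k/B\ge1-u-o(1)$. Choosing $\theta(u)$ close to $\theta(\alpha)+\theta(\rho)$ proves our last theorem.

\begin{theorem}\label{thm:random}
Let $\alpha,\rho>0$ with $\alpha+\rho<1$, and let $\varepsilon>0$. There is an $m_0$ such that, for each fixed $m\ge m_0$, if $k/N\to\alpha$ and $M/(Nm)\to\rho$, then for all large $N$ there are fusion frames with
\[
\frac{A_k}{B}\ge\Big(\sqrt{(1-\alpha)(1-\rho)}-\sqrt{\alpha\rho}\,\Big)^2-\varepsilon .
\]
Thus the bound in Corollary~\ref{cor:limit} is sharp.
\end{theorem}

\section{Conclusions}\label{sec:conclusions}

We studied estimation from fusion frame measurements under any number of worst-case erasures, with the filter adapted to the survivors. The simplex bound turned out to be the case $k=2$ of a family of Krawtchouk bounds. These bounds are attained by Radon--Hurwitz packings, and they give the exact asymptotic trade-off between redundancy, erasures and stability. We also determined the minimax MSE up to a lower-order term, for frames with any covariance and for tight fusion frames with a white signal. Eigenvectors of Ramanujan graphs reach it for every erasure pattern.

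Two questions remain open here. First, our lower bound on the MSE for a general covariance requires $m=1$, and we do not know the minimax MSE for colored signals and subspaces of higher dimension. Second, our explicit constructions control the MSE but not $A_k$, since they may lose $o(M)$ directions, while the construction in Theorem~\ref{thm:random} is random. An explicit version of that theorem would give explicit Euclidean sections of $\ell_1^N$ of proportional dimension and constant distortion, the problem studied in \cite{GLR10}.

\end{document}
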